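\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ttT}{\mathtt{T}}
\newcommand{\ttP}{\mathtt{P}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\wrt}{WRT}
\DeclareMathOperator{\pa}{PAT}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cst}{cst}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

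\begin{document}
\title{Short proofs for the profile and height of weighted recursive\\
and affine preferential attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a weighted recursive tree, each new vertex selects its parent with
probability proportional to prescribed weights. S\'enizergues determined the
almost sure asymptotics of the profile and the height of this tree when the
total weight grows like a power of time. He also showed that affine
preferential attachment trees are weighted recursive trees with random weights.

We give short, self-contained proofs of both theorems under their original
hypotheses. The first needs one moment inequality for real martingales, applied
at each level of the tree, followed by the solution of a scalar linear
recursion. We use no convergence theorem for complex martingales, no
decomposition into subtrees and no general Edgeworth expansion. The second
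theorem follows from an induction on Dirichlet distributions.
\end{abstract}

\section{Introduction}

A recursive tree grows one vertex at a time, each newcomer being joined to an
older vertex. When the parent is chosen uniformly, the tree with $n$ vertices
has height asymptotic to $e\log n$ \cite{Dev87,Pit94}, and its profile, the
sequence of its level sizes, is known in great detail \cite{KMS17}. Borovkov
and Vatutin \cite{BV06} generalised the model by giving the vertices unequal
weights. The result is the weighted recursive tree (WRT).

Two theorems of S\'enizergues \cite{Sen21} are central to the study of this
model. One identifies the affine preferential attachment tree (PAT) with a WRT
whose weights are random. The other, which is the deepest result of that paper,
describes the profile and the height of a WRT. Lower-order terms for the height
were found later by Pain and S\'enizergues \cite{PS22}, under a stronger
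assumption on the weights.

Our purpose is to prove these two theorems by simpler means. We first recall
their statements, and then compare our arguments with the earlier ones.

\subsection{The two models and their connection}

\paragraph{Definitions.}
All our trees have vertices $u_1,u_2,\dots$ and root $u_1$. We write
$\haut(u)$ for the distance from $u$ to the root and $\deg^+_n(u)$ for the
number of children of $u$ when the tree has $n$ vertices.

Let $\boldsymbol w=(w_n)_{n\ge1}$ be non-negative with $w_1>0$, and put
$W_n=w_1+\dots+w_n$. Take independent variables $K_2,K_3,\dots$ with
\[
\P(K_{n+1}=k)=\frac{w_k}{W_n},\qquad 1\le k\le n,
\]
and make $u_{n+1}$ a child of $u_{K_{n+1}}$. The tree on $u_1,\dots,u_n$ is
called $\ttT_n$, and the law of $(\ttT_n)_{n\geq 1}$ is $\wrt(\boldsymbol w)$.
If the weights are random, this construction is performed conditionally on them.

Let $\mathbf a=(a_n)_{n\ge1}$ be a sequence of fitnesses, that is, $a_1>-1$ and
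$a_n\ge0$ for $n\ge2$, and put $A_n=a_1+\dots+a_n$. Under the law
$\pa(\mathbf a)$, the vertex $u_2$ is a child of $u_1$ and, for $n\ge2$, given
the past, $u_{n+1}$ is a child of $u_k$ with probability
\begin{equation}\label{eq:pa}
\frac{a_k+\deg_n^+(u_k)}{A_n+n-1},\qquad 1\le k\le n.
\end{equation}

\paragraph{Random weights.}
Below, $\mathrm{Beta}(t,0)$ stands for the Dirac mass at $1$.

\begin{theorem}[{\cite[Theorem 1]{Sen21}}]\label{thm:rep}
Let $\mathbf a$ be any sequence of fitnesses, and let
$\beta_k\sim\mathrm{Beta}(A_k+k,a_{k+1})$, $k\ge1$, be independent. Define
weights $\boldsymbol{\mathsf w}$ through their partial sums
$\mathsf W_n=\prod_{k=1}^{n-1}\beta_k^{-1}$, $n\ge1$. Then
$\wrt(\boldsymbol{\mathsf w})=\pa(\mathbf a)$.
\end{theorem}

\subsection{Profile and height}

Set $\bL_n(k)=\#\{i\le n:\haut(u_i)=k\}$ and
$\haut(\ttT_n)=\max_{i\le n}\haut(u_i)$. For $\gamma>0$ and $p\in(1,2]$, the
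hypothesis on the weights is that, for some $\lambda,\alpha>0$,
\begin{equation}\tag{$\square_\gamma^p$}\label{hyp}
W_n=\lambda n^\gamma\bigl(1+O(n^{-\alpha})\bigr)
\qquad\text{and}\qquad
\sum_{i=n}^{2n}w_i^p\le n^{1+(\gamma-1)p+o(1)}.
\end{equation}
The function
\[
f_\gamma(z)=1+\gamma(e^z-1-ze^z)
\]
decreases from $1$ to $-\infty$ on $[0,\infty)$, and we call $z_+$ its positive
zero. We put $z_-=\log(1-1/\gamma)$ if $\gamma>1$, and $z_-=-\infty$ otherwise.

\begin{theorem}[{\cite[Theorem 5]{Sen21}}]\label{thm:main}
Assume \eqref{hyp} for some $\gamma>0$ and $p\in(1,2]$, and let
$(\ttT_n)_{n\ge1}\sim\wrt(\boldsymbol w)$. The following hold almost surely as
$n\to\infty$. Uniformly in $k\ge0$,
\begin{equation}\label{eq:gauss}
\bL_n(k)=\frac{n}{\sqrt{2\pi\gamma\log n}}
\exp\left(-\frac{(k-\gamma\log n)^2}{2\gamma\log n}\right)
+O\left(\frac n{\log n}\right).
\end{equation}
Uniformly for $z$ in any compact subset of $(z_-,z_+)$,
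\begin{equation}\label{eq:levels}
\bL_n\bigl(\lfloor\gamma e^z\log n\rfloor\bigr)
=n^{f_\gamma(z)-\frac12\frac{\log\log n}{\log n}+O\left(\frac1{\log n}\right)}.
\end{equation}
Finally,
\begin{equation}\label{eq:height}
\frac{\haut(\ttT_n)}{\log n}\longrightarrow\gamma e^{z_+}.
\end{equation}
\end{theorem}

The arXiv version of \cite{Sen21} prints $\sqrt{2\pi\log n}$ in
\eqref{eq:gauss}. We have restored the factor $\gamma$, which gives the Gaussian
term its total mass $n$. Our proof also shows that \eqref{eq:gauss} only
requires the first half of \eqref{hyp}, see Remark~\ref{rem:weak}.

As in \cite{Sen21}, the two theorems combine to describe the PAT.

\begin{corollary}\label{cor:pat}
Suppose that $A_n=cn+O(n^{1-\epsilon})$ for some $c,\epsilon>0$, and that
$a_n\le n^{o(1)}$. Then \eqref{eq:gauss}, \eqref{eq:levels} and
\eqref{eq:height} hold almost surely under $\pa(\mathbf a)$, with
$\gamma=c/(c+1)$.
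\end{corollary}

\subsection{Comparison with earlier proofs}

\paragraph{The existing method.}
The proof of Theorem~\ref{thm:main} in \cite{Sen21} descends from the work of
Biggins \cite{Big92} on branching random walks and from its adaptation to
search trees \cite{CDJ01,CKMR05}. The Laplace transform of the weighted profile
is normalised into a complex martingale, which is shown to converge uniformly on
a suitable domain. Real zeros of the limit are excluded by exhibiting two
conditionally independent subtrees and proving that their random weights again
satisfy \eqref{hyp}. Further martingale estimates remove the weights and
control the transform away from the real axis. The general Edgeworth expansion
of Kabluchko, Marynych and Sulzbach \cite{KMS17} then gives the profile. The
recent papers \cite{KKS25,Kam26} follow much the same route for other models.

\paragraph{What is changed.}
We keep from these works the generating function of the weighted profile, the
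use of moments of order close to $1$, and a final Fourier inversion. There are
three changes.
\begin{itemize}
\item We estimate the martingale parts of the level sizes and level weights
before any normalisation, one level at a time. Summing over the levels bounds
the fluctuations on a whole disc. This one estimate serves with and without
weights, and both near and far from the real axis.
\item We solve the resulting linear recursion pathwise. The error is
polynomially small on the whole disc, so the inversion is a short computation
of the classical kind going back to Selberg \cite{Sel54}. The upper bound on
the height comes from the same formula.
\item We apply Kolmogorov's zero--one law to positivity of the limit on a
\emph{small} interval. This event has positive probability by continuity alone,
so no subtrees are needed.
\end{itemize}
The zero--one law is used at a single point in \cite{Sen21}, and on the whole
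interval in \cite[Proposition 4.20]{KKS25}. Both papers supplement it by a
self-similarity argument. Zero--one arguments over compact sets of parameters
are also familiar for multiplicative cascades, see \cite{Bar00}. We do not
discuss the higher Edgeworth terms, which the method of \cite{Sen21} also
yields but which are not part of Theorem~\ref{thm:main}.

Apart from textbook facts, we rely only on the inequality of von Bahr and Esseen
\cite[Theorem 2]{vBE65}. Together with Doob's inequality, it states that a real
martingale with increments $D_1,D_2,\ldots\in L^q$, where $1<q\le2$, satisfies
\begin{equation}\label{eq:vbe}
\E\Bigl[\max_{m\le n}|D_1+\dots+D_m|^q\Bigr]
\le2\Bigl(\frac q{q-1}\Bigr)^q\sum_{i=1}^n\E|D_i|^q .
\end{equation}

\paragraph{The representation.}
Theorem~\ref{thm:rep} is obtained in \cite{Sen21} by applying de Finetti's
theorem to infinitely many nested and time-changed P\'olya urns, following
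\cite{BBCS14,BO17}. Representations of this type can also be checked by
computing the probability of every graph \cite{GHHR22}. We argue instead that
the normalised weights are Dirichlet distributed given the current tree. The
underlying conjugacy is classical, and it is used in its Beta form in
\cite{BFMT18} for statistical inference in a related model.

\subsection{Organisation of the paper}

Section~\ref{sec:profile} deals with deterministic weights and proves
Theorem~\ref{thm:main}. Section~\ref{sec:pat} turns to preferential attachment
and proves Theorem~\ref{thm:rep} and Corollary~\ref{cor:pat}.

\section{Profile and height of the WRT}\label{sec:profile}

We assume \eqref{hyp} throughout this section. Multiplying the weights by a
constant and decreasing $\alpha$, we may take $\lambda=1$ and $\alpha\le1$.
The letter $C$ denotes deterministic constants. An $O(\cdot)$ bound on a random
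quantity holds almost surely, with a finite random constant.

Write $h_i=\haut(u_i)$ and $\cF_n=\sigma(K_2,\dots,K_n)$. For $x\in\mathbb C$,
let
\[
S_n(x)=\sum_{i=1}^nx^{h_i}=\sum_{k\ge0}\bL_n(k)x^k,\qquad
V_n(x)=\sum_{i=1}^nw_ix^{h_i},\qquad
\chi(x)=1+\gamma(x-1).
\]
The attachment rule gives
\begin{equation}\label{eq:rule}
\E\bigl[x^{h_{n+1}}\mid\cF_n\bigr]=\frac{xV_n(x)}{W_n}.
\end{equation}
Put $r_\pm=e^{z_\pm}$. Every $r\in(r_-,r_+)$ satisfies
\begin{equation}\label{eq:range}
\chi(r)>0\qquad\text{and}\qquad
\chi(r)-\gamma r\log r=f_\gamma(\log r)>0 .
\end{equation}
Indeed, the first inequality holds because $r>r_-$. It implies the second when
$r\le1$, and for $r>1$ the second holds because $r<r_+$.

We shall read Theorem~\ref{thm:main} off the following description of $S_n$.

\begin{proposition}\label{prop:S}
Let $r_0\in(r_-,r_+)$. There are deterministic numbers $r_-<b<r_0<R$ and a
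random function $N$ on the disc $\D=\{|x|\le R\}$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Almost surely, $N$ is bounded on $\D$ and analytic on
$\{|x|<R,\ \Re x>b\}$, and
\[
S_n(x)=N(x)\,n^{\chi(x)}+O\bigl(n^{\chi(b)}\bigr)
\qquad\text{uniformly in }x\in\D .
\]
\item[\textup{(ii)}] There is a deterministic compact interval $J\subset(b,R)$,
containing $r_0$ in its interior, such that $\min_JN>0$ almost surely.
\end{enumerate}
\end{proposition}

\subsection{An integrating factor}

Let $\rho_n=w_{n+1}/W_n=W_{n+1}/W_n-1$. By \eqref{hyp} we have
$\rho_n=O(n^{-\alpha})$ and $\sum_{i=n}^{2n-1}\rho_i\le W_{2n}/W_n=O(1)$.
Summing over dyadic blocks gives
\begin{equation}\label{eq:rho}
\sum_{i\ge n}\rho_i\,i^{-\epsilon}=O(n^{-\epsilon})
\quad\text{for every }\epsilon>0,
\qquad\text{and hence}\qquad
\sum_{i\ge n}\rho_i^2=O(n^{-\alpha}).
\end{equation}

\begin{lemma}\label{lem:H}
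There are deterministic entire functions $H_n$, positive on $(0,\infty)$, such
that
\begin{equation}\label{eq:H}
H_n(x)=(1+x\rho_n)H_{n+1}(x)\qquad\text{and}\qquad
H_n(x)=n^{-\gamma x}\bigl(1+O(n^{-\alpha})\bigr),
\end{equation}
uniformly for $x$ in bounded sets. For each fixed $s>0$,
\begin{equation}\label{eq:mean}
H_n(s)\,\E[V_n(s)]=w_1H_1(s)\qquad\text{and}\qquad
\E\bigl[s^{h_n}\bigr]=O\bigl(n^{\gamma(s-1)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $H_n(x)=W_n^{-x}\prod_{i\ge n}(1+x\rho_i)(1+\rho_i)^{-x}$. The $i$-th
factor is $1+O(\rho_i^2)$ on bounded sets. By \eqref{eq:rho}, the product
converges uniformly there and equals $1+O(n^{-\alpha})$. Since
$W_n(1+\rho_n)=W_{n+1}$, this proves \eqref{eq:H}. Next, \eqref{eq:rule} gives
$\E[V_{n+1}(s)]=(1+s\rho_n)\E[V_n(s)]$, so $H_n(s)\E[V_n(s)]$ does not depend on
$n$. Therefore $\E[s^{h_{n+1}}]=s\,\E[V_n(s)]/W_n=O(n^{\gamma s-\gamma})$.
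\end{proof}

\subsection{Fluctuations, level by level}

The martingale parts of $V_n$ and $S_n$ are
\[
\Delta_n(x)=\sum_{i=2}^nw_i\bigl(x^{h_i}-\E[x^{h_i}\mid\cF_{i-1}]\bigr),
\qquad
\Delta'_n(x)=\sum_{i=2}^n\bigl(x^{h_i}-\E[x^{h_i}\mid\cF_{i-1}]\bigr).
\]
The next lemma is our only estimate on fluctuations. On a disc of radius
\emph{larger} than $r_0$, it bounds $\Delta_n$ and $\Delta'_n$ by powers of $n$
\emph{smaller} than the expected orders $n^{\gamma r_0}$ and $n^{\chi(r_0)}$ of
$V_n(r_0)$ and $S_n(r_0)$.

\begin{lemma}\label{lem:noise}
Let $r_0\in(r_-,r_+)$. There are $r_-<b_0<r_0<R$ with $\gamma(R-b_0)\le\alpha$
such that
\[
\Xi:=\sup_{n\ge1}\ \sup_{|x|\le R}
\left(\frac{|\Delta_n(x)|}{n^{\gamma b_0}}
+\frac{|\Delta'_n(x)|}{n^{\chi(b_0)}}\right)
\]
has finite expectation.
\end{lemma}

\begin{proof}
At $q=1$, the function $q\mapsto\chi(r_0^q)/q$ has derivative
$\gamma r_0\log r_0-\chi(r_0)$, which is negative by \eqref{eq:range}. We can
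thus fix $q\in(1,p]$ with $\chi(r_0^q)/q<\chi(r_0)$. By continuity, we can then
fix $r_-<b_0<r_0<R<s$ such that
\begin{equation}\label{eq:gap}
\chi(s^q)/q<\chi(b_0)\qquad\text{and}\qquad\gamma(R-b_0)\le\alpha .
\end{equation}

To treat both martingales together, let $(v_i,\kappa)$ denote either
$(w_i,\gamma)$ or $(1,1)$. The exponent that we aim for is
$\tau=\kappa-1+\chi(b_0)$, which is positive in both cases. By \eqref{hyp} and
H\"older's inequality, $\sum_{i=n}^{2n}v_i^q\le n^{1+(\kappa-1)q+o(1)}$. With
\eqref{eq:mean}, this gives
\[
\sum_{i=n}^{2n}v_i^q\,\E\bigl[s^{qh_i}\bigr]
\le n^{q\left(\kappa-1+\chi(s^q)/q\right)+o(1)} .
\]
Summing over dyadic blocks and using \eqref{eq:gap}, we find $\tau'\in(0,\tau)$
such that
\begin{equation}\label{eq:sum}
\sum_{i=2}^nv_i^q\,\E\bigl[s^{qh_i}\bigr]\le Cn^{q\tau'} .
\end{equation}

The coefficient of $x^k$ in $\Delta_n$, respectively $\Delta'_n$, is the real
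martingale
\[
X_n(k)=\sum_{i=2}^nv_i\bigl(\mathbf 1_{\{h_i=k\}}-\P(h_i=k\mid\cF_{i-1})\bigr).
\]
The bracket lies in $[-1,1]$, so its absolute moment of order $q$ is at most
$2\P(h_i=k)\le2s^{-qk}\,\E[s^{qh_i}]$. Hence \eqref{eq:vbe} and \eqref{eq:sum}
yield $\E[\max_{m\le n}|X_m(k)|]\le Cs^{-k}n^{\tau'}$, with $C$ independent of
$k$ and $n$. It follows that
\[
\E\Bigl[\max_{m\le n}\ \sup_{|x|\le R}\Bigl|\sum_{k\ge0}X_m(k)x^k\Bigr|\Bigr]
\le Cn^{\tau'}\sum_{k\ge0}(R/s)^k .
\]
To conclude, divide by $n^\tau$ and sum over $n=1,2,4,8,\dots$.
\end{proof}

\subsection{Solving the recursion}

\begin{proof}[Proof of Proposition~\ref{prop:S}\,\textup{(i)}]
Take $b_0$, $R$ and $\Xi$ from Lemma~\ref{lem:noise}, and fix $b\in(b_0,r_0)$.
We work on the event $\{\Xi<\infty\}$. All estimates are uniform in $x\in\D$,
and we often omit this argument. By \eqref{eq:rule},
\[
V_{n+1}-\Delta_{n+1}=V_n-\Delta_n+x\rho_nV_n
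=(1+x\rho_n)(V_n-\Delta_n)+x\rho_n\Delta_n .
\]
So, by \eqref{eq:H}, the entire functions $Z_n=H_n\cdot(V_n-\Delta_n)$ satisfy
$Z_1=w_1H_1$ and $Z_{i+1}-Z_i=x\rho_iH_{i+1}\Delta_i$. Consequently
\begin{equation}\label{eq:incr}
|Z_{i+1}(x)-Z_i(x)|\le C\,\Xi\cdot\rho_i\,i^{-\gamma(b-b_0)}\cdot
i^{\gamma(b-\Re x)} ,
\end{equation}
and the middle factor $\rho_i\,i^{-\gamma(b-b_0)}$ is summable by
\eqref{eq:rho}.

On $\D\cap\{\Re x\ge b\}$, the last factor in \eqref{eq:incr} is non-increasing
in $i$. There, $Z_n$ converges uniformly to a bounded function $M$, analytic in
the interior, and we sum \eqref{eq:incr} over $i\ge n$. On
$\D\cap\{\Re x<b\}$, the last factor is increasing. There, we set $M=0$ and sum
\eqref{eq:incr} over $i<n$. In both cases we obtain
\[
Z_n(x)=M(x)+O\bigl(n^{\gamma(b-\Re x)}\bigr).
\]
For large $n$ we may divide by $H_n$. Using \eqref{eq:H}, the bound
$|\Delta_n|\le\Xi n^{\gamma b}$ and the inequality
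$\gamma R-\alpha\le\gamma b$, we get $V_n(x)=M(x)n^{\gamma x}+O(n^{\gamma b})$.
The same inequality, together with $\alpha\le1$, gives
\[
\frac{V_i(x)}{W_i}=M(x)\,i^{\gamma(x-1)}+O\bigl(i^{\gamma(b-1)}\bigr)
=M(x)\int_i^{i+1}t^{\gamma(x-1)}\dd t+O\bigl(i^{\gamma(b-1)}\bigr).
\]
Now \eqref{eq:rule} shows that $S_n=1+x\sum_{i<n}V_i/W_i+\Delta'_n$. Since
$\chi(b)>0$ and $|\Delta'_n|\le\Xi n^{\chi(b)}$, we arrive at
\[
S_n(x)=xM(x)\int_1^nt^{\chi(x)-1}\dd t+O\bigl(n^{\chi(b)}\bigr).
\]
When $\Re x\ge b$ we have $|\chi(x)|\ge\chi(b)>0$. The claim therefore holds
with $N(x)=xM(x)/\chi(x)$ for $\Re x\ge b$, and $N(x)=0$ for $\Re x<b$.
\end{proof}

\subsection{Positivity of the limit}

\begin{proof}[Proof of Proposition~\ref{prop:S}\,\textup{(ii)}]
By \eqref{eq:incr} we have $|Z_n(r_0)|\le C(1+\Xi)$. As $\Delta_n$ is centred,
\eqref{eq:mean} gives $\E[Z_n(r_0)]=w_1H_1(r_0)$. By dominated convergence
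$\E[M(r_0)]>0$, so that $\P(N(r_0)>0)>0$. By (i), the function $N$ is real and
continuous on $(b,R)$. Hence, for some integer $j$, the interval
$J=[r_0-1/j,r_0+1/j]$ lies in $(b,R)$ and satisfies $\P(\min_JN>0)>0$.

Again by (i), the event $\{\min_JN>0\}$ coincides almost surely with
\[
\mathcal E=\Bigl\{\liminf_{n\to\infty}\ \min_{r\in J}\
n^{-\chi(r)}\sum_{i=1}^nr^{h_i}>0\Bigr\}.
\]
Fix $m\geq 1$, and let $d_i$ be the distance from $u_i$ to
$\{u_1,\dots,u_m\}$. The $d_i$ are functions of $K_{m+1},K_{m+2},\dots$, and
$0\le h_i-d_i\le m$. The ratios $r^{h_i}/r^{d_i}$ thus stay between two positive
constants, uniformly in $i$ and $r\in J$. Replacing every $h_i$ by $d_i$
therefore does not change $\mathcal E$. So $\mathcal E$ is a tail event of the
independent sequence $(K_n)$, and Kolmogorov's law gives $\P(\mathcal E)=1$.
\end{proof}

\subsection{Extracting the coefficients: proof of Theorem~\ref{thm:main}}

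Fix $r_0\in(r_-,r_+)$, and let $b$, $N$ and $J$ be given by
Proposition~\ref{prop:S}. For $r\in J$, put $\sigma=\gamma r\log n$. We claim
that almost surely, uniformly in $r\in J$ and $k\ge0$,
\begin{equation}\label{eq:llt}
\frac{r^k\,\bL_n(k)}{n^{\chi(r)}}
=\frac{N(r)}{\sqrt{2\pi\sigma}}\,e^{-(k-\sigma)^2/(2\sigma)}
+O\left(\frac1{\log n}\right).
\end{equation}
By Cauchy's formula on the circle $|x|=r$ and Proposition~\ref{prop:S}\,(i), the
left-hand side equals
\[
\frac1{2\pi}\int_{-\pi}^{\pi}N(re^{\mathrm i\theta})\,
e^{\sigma(e^{\mathrm i\theta}-1)}e^{-\mathrm ik\theta}\dd\theta
+O\bigl(n^{-\gamma(r-b)}\bigr),
\]
and $r-b$ is bounded away from $0$ on $J$. Since $N$ is bounded on $\D$ and
analytic near $J$, we have $N(re^{\mathrm i\theta})-N(r)=O(|\theta|)$. For
$|\theta|\le\pi$, the numbers $e^{\mathrm i\theta}-1$ and
$\mathrm i\theta-\theta^2/2$ have real part at most $-\theta^2/5$ and differ by
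at most $|\theta|^3/6$. Hence
\[
N(re^{\mathrm i\theta})\,e^{\sigma(e^{\mathrm i\theta}-1)}
=N(r)\,e^{\mathrm i\sigma\theta-\sigma\theta^2/2}
+O\Bigl(\bigl(|\theta|+\sigma|\theta|^3\bigr)e^{-\sigma\theta^2/5}\Bigr).
\]
The error term integrates to $O(1/\sigma)$. Extending the integral of the main
term to $\mathbb R$ costs $O(e^{-\sigma})$, and evaluating the resulting
Gaussian integral proves \eqref{eq:llt}.

\paragraph{The profile.}
Take $r=r_0=1$. Since $S_n(1)=n$, we have $N(1)=1$, and \eqref{eq:llt} becomes
\eqref{eq:gauss}. Next take $k=\lfloor\sigma\rfloor$. As $N$ is bounded away
from $0$ and $\infty$ on $J$, \eqref{eq:llt} shows that for large $n$, uniformly
in $r\in J$,
\[
\bL_n(\lfloor\sigma\rfloor)=n^{\chi(r)}\,r^{-\sigma}(\log n)^{-1/2}\,e^{O(1)}
=n^{f_\gamma(\log r)}(\log n)^{-1/2}\,e^{O(1)} .
\]
Every compact subset of $(r_-,r_+)$ is covered by finitely many of the intervals
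$J$, so \eqref{eq:levels} follows.

\paragraph{The height.}
Let $r\in(1,r_+)$. By \eqref{eq:levels}, the level $\lfloor\gamma r\log n\rfloor$
of $\ttT_n$ is non-empty for large $n$. On the other hand,
Proposition~\ref{prop:S}\,(i) with $r_0=r$ gives
$r^{\haut(\ttT_n)}\le S_n(r)=O(n^{\chi(r)})$. So, almost surely,
\[
\gamma r\le\liminf_{n\to\infty}\frac{\haut(\ttT_n)}{\log n}
\le\limsup_{n\to\infty}\frac{\haut(\ttT_n)}{\log n}\le\frac{\chi(r)}{\log r}.
\]
Let $r\uparrow r_+$ along a sequence. Both bounds tend to $\gamma r_+$, because
$f_\gamma(z_+)=0$ means that $\chi(r_+)=\gamma r_+\log r_+$. This proves
\eqref{eq:height} and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:weak}
The second half of \eqref{hyp} was used only to obtain \eqref{eq:sum}, and it is
not needed when $r_0=1$. Indeed, the first half gives
$w_n=O(n^{\gamma-\alpha})$, and hence
$\sum_{i=n}^{2n}v_i^2=O(n^{2\kappa-\alpha})$ for both choices of $(v_i,\kappa)$.
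With $q=2$, the exponent $\kappa-1+\chi(s^q)/q$ can then be replaced by
$\kappa-\alpha/2+\gamma(s^2-1)/2$. This is smaller than
$\tau=\kappa+\gamma(b_0-1)$ when $s$ and $b_0$ are close to $1$. Thus
\eqref{eq:gauss} holds as soon as $W_n=\lambda n^\gamma(1+O(n^{-\alpha}))$.
\end{remark}

\section{Preferential attachment through random weights}\label{sec:pat}

\subsection{A Dirichlet induction: proof of Theorem~\ref{thm:rep}}

Let $\mathbf t\in[0,\infty)^n$ have sum $|\mathbf t|>0$. Recall that
$\Dir(\mathbf t)$ is the law of $G/|G|$, where the coordinates of $G$ are
independent Gamma variables with shapes $t_1,\dots,t_n$, and shape $0$ means the
constant $0$. We use two standard properties of $X\sim\Dir(\mathbf t)$.
\begin{enumerate}
\item[(a)] If $\P(K=k\mid X)=X_k$ for all $k$, then $\P(K=k)=t_k/|\mathbf t|$.
Given $K=k$, the law of $X$ is $\Dir(\mathbf t+\mathbf e_k)$, where
$\mathbf e_k$ is the $k$-th unit vector.
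\item[(b)] If $a\geq0$ and $\beta\sim\mathrm{Beta}(|\mathbf t|,a)$ is independent
of $X$, then $(\beta X,1-\beta)\sim\Dir(\mathbf t,a)$.
\end{enumerate}
For (a), multiply the Dirichlet density by $x_k$. For (b), use the independence
of $G/|G|$ and $|G|$ to take $\beta=|G|/(|G|+G')$, with $G'$ an independent Gamma
variable of shape $a$.

Consider a tree with law $\wrt(\boldsymbol{\mathsf w})$, and let
$\mu_n=(\mathsf w_k/\mathsf W_n)_{k\le n}$. Then $\mu_1=(1)$ and
$\mu_{n+1}=(\beta_n\mu_n,1-\beta_n)$. We show by induction that for $n\ge2$,
\begin{equation}\label{eq:post}
\text{given }K_2,\dots,K_n,\qquad\mu_n\sim\Dir(\mathbf t^{(n)}),
\qquad\text{where }t^{(n)}_k=a_k+\deg_n^+(u_k).
\end{equation}
For $n=2$, we have $K_2=1$ and $\mu_2=(\beta_1,1-\beta_1)\sim\Dir(a_1+1,a_2)$,
as required.

Assume \eqref{eq:post} at time $n$, and note that $|\mathbf t^{(n)}|=A_n+n-1$.
Given $\mu_n$ and $K_2,\dots,K_n$, the label $K_{n+1}$ has law $\mu_n$. So (a)
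gives
\begin{equation}\label{eq:pred}
\P(K_{n+1}=k\mid K_2,\dots,K_n)=\frac{a_k+\deg_n^+(u_k)}{A_n+n-1}.
\end{equation}
It also shows that, given $K_2,\dots,K_{n+1}$, the vector $\mu_n$ is Dirichlet
with parameters $a_k+\deg^+_{n+1}(u_k)$, $k\le n$, whose sum is $A_n+n$. The
variable $\beta_n\sim\mathrm{Beta}(A_n+n,a_{n+1})$ is independent of
$(\mu_n,K_2,\dots,K_{n+1})$, because the conditional law of this vector given
all the $\beta_k$ involves only $\beta_1,\dots,\beta_{n-1}$. Hence (b) gives
\eqref{eq:post} at time $n+1$.

Thus \eqref{eq:pred} holds for every $n\ge2$, and it is exactly the rule
\eqref{eq:pa}. \qed

\subsection{Growth of the weights: proof of Corollary~\ref{cor:pat}}

By Theorems~\ref{thm:rep} and~\ref{thm:main}, it is enough to check that
$\boldsymbol{\mathsf w}$ almost surely satisfies \eqref{hyp} with
$\gamma=c/(c+1)$ and $p=2$. We may assume that $\epsilon<1/2$.

Let $\xi_k=-\log\beta_k$ and $\psi=\Gamma'/\Gamma$. The formulas for the
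logarithmic moments of a Beta variable give
\[
\E[\xi_k]=\psi(A_{k+1}+k)-\psi(A_k+k),\qquad
\Var(\xi_k)=\psi'(A_k+k)-\psi'(A_{k+1}+k)=O(a_{k+1}/k^2).
\]
Since $\psi(t+1)=\psi(t)+1/t$ and $\psi(t)=\log t+O(1/t)$, the means telescope:
\[
\E[\log\mathsf W_n]=\psi(A_n+n)-\psi(A_1+1)-\sum_{k=1}^{n-1}\frac1{A_{k+1}+k}
=\gamma\log n+\cst+O(n^{-\epsilon}).
\]
Moreover $\sum_kk^{2\epsilon}\Var(\xi_k)<\infty$, so the series
$\sum_kk^\epsilon(\xi_k-\E[\xi_k])$ converges almost surely. Summation by parts
then gives $\sum_{k\ge n}(\xi_k-\E[\xi_k])=O(n^{-\epsilon})$. Therefore
$\mathsf W_n=\lambda n^\gamma(1+O(n^{-\epsilon}))$ for a random $\lambda>0$.

Finally, $\mathsf w_{k+1}/\mathsf W_{k+1}=1-\beta_k$, and
\[
\E\bigl[(1-\beta_k)^2\bigr]
=\frac{a_{k+1}(a_{k+1}+1)}{(A_{k+1}+k)(A_{k+1}+k+1)}\le k^{-2+o(1)} .
\]
So, almost surely, $\sum_kk^{1-\delta}(1-\beta_k)^2<\infty$ for all $\delta>0$.
It follows that
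$\sum_{i=n}^{2n}\mathsf w_i^2\le\mathsf W_{2n}^2\,n^{-1+o(1)}
=n^{1+2(\gamma-1)+o(1)}$. \qed

\end{document}
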